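# Serrin's overdetermined problem for the fractional $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<s<1<p<\infty$. We prove that balls are the only bounded $C^{1,1}$ open sets in which the torsion function, or the first eigenfunction, of the fractional $p$-Laplacian has constant fractional normal derivative. For solutions bounded by a multiple of $\operatorname{dist}(\cdot,\partial\Omega)^s$, the result holds in Lipschitz sets, with the boundary condition imposed almost everywhere. It also holds for a large class of nonlinearities, which includes all continuous ones when $sp>p-1$. These extensions are new even for $p=2$.

## 1. Introduction

Let $N\ge2$ and $0<s<1<p<\infty$. Put
$$\Phi(a)=\frac{|a|^p}{p},\qquad K(x)=|x|^{-N-sp},\qquad Dv(x,y)=v(x)-v(y),\qquad d\mu=K(x-y)\,dx\,dy,$$
$$E(v)=\iint\Phi(Dv)\,d\mu,\qquad \langle(-\Delta)^s_pv,\varphi\rangle=\iint\Phi'(Dv)\,D\varphi\,d\mu .$$

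Throughout, $\Omega\subset\mathbb R^N$ is a bounded open set with Lipschitz boundary, not necessarily connected. We write $d=\operatorname{dist}(\cdot,\partial\Omega)$, $n$ for the **inner** unit normal, and $\sigma$ for surface measure. The function $f:[0,\infty)\to\mathbb R$ is continuous, and $F(\tau)=\int_0^\tau f$.

A *solution* is a function $u\in W^{s,p}(\mathbb R^N)\cap L^\infty$ such that
$$(-\Delta)^s_pu=f(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega, \tag{1.1}$$
where the equation is tested with $C_c^\infty(\Omega)$. We use the representative that is continuous in $\Omega$. A solution is *regular* if $u\le Cd^s$ and the fractional normal derivative
$$\psi(z)=\lim_{r\downarrow0}r^{-s}u\big(z+rn(z)\big)$$
exists for $\sigma$-a.e. $z$. If $\Omega$ is $C^{1,1}$, every solution is regular, by fact (C) in Section 2.

Serrin's problem asks whether $\Omega$ must be a ball when $\psi$ is constant.

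### Previous results

For the Laplacian this is Serrin's theorem [25]. It was extended to the $p$-Laplacian by Garofalo and Lewis [19], and to rough domains by Figalli and Zhang [17]. Proofs by continuous Steiner symmetrization were given in [5, 6].

For the linear fractional Laplacian ($p=2$) the following is known.

- Dalibard and Gérard-Varet [9] treated $N=2$, $s=1/2$, $f=1$.
- Fall and Jarohs [15] treated $C^2$ sets and locally Lipschitz $f$ by moving planes. As noted in [13], their proof uses that $u/d^s$ is $C^1$ up to the boundary.
- Djitte and Minlend [13] treated *convex* $C^{1,1}$ sets and $f=\lambda u^\gamma$, $0\le\gamma\le1$, using shape derivatives and continuous symmetrization.
- Deng [12] treated sublinear powers by moving planes and higher-order boundary expansions.

For $p\ge2$, Ochoa and Salort [23] considered a position-dependent boundary datum. They compare with concentric balls and conclude that $\Omega$ is a ball centred at the origin, so a constant datum is not covered. To my knowledge, Serrin's problem was open for every $p\ne2$, even for $f=1$ in smooth convex sets. The corner step of the moving plane method needs a first-order expansion of $u/d^s$, whereas the available theory [21, 22] gives Hölder continuity with an unspecified exponent.

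### New results

**Theorem 1.** *Let $0<s<1<p<\infty$ and let $\Omega$ be a bounded $C^{1,1}$ open set. Let $u$ solve (1.1) with $f(u)=\lambda u^\gamma$, where $\lambda>0$ and $0\le\gamma\le p-1$. If $u/d^s$ is constant on $\partial\Omega$, then $\Omega$ is a ball.*

The case $\gamma=0$ is the torsion problem, and $\gamma=p-1$ is the first eigenfunction. For the general statement put $T=\sup u$ and consider three conditions.

- **(F1)** There are $L\ge0$ and $\alpha\in[0,1]$ with $(1+\alpha)(s+\frac1p)>1$ such that $f(b)-f(a)\le L(b-a)^\alpha$ for $0\le a<b\le T$.
- **(F2)** $f$ is nonincreasing on $[0,T]$.
- **(F3)** $f(\tau)/\tau^{p-1}$ is nonincreasing on $(0,T]$, and either $f$ is Lipschitz on $[0,T]$ or $\inf_\Omega u/d^s>0$.

**Theorem 2.** *Let $\Omega$ be a bounded Lipschitz open set and $u$ a regular solution of (1.1). Assume one of (F1), (F2), (F3). If $\psi$ is constant $\sigma$-a.e., then $\Omega$ is a ball and $u$ is radial and radially nonincreasing.*

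In particular, Theorem 2 covers:

- the torsion function, for all $s,p$, by (F2);
- the first eigenfunction, for all $s,p$, by (F1) with $\alpha=p-1$ if $p\le2$ and by (F3) if $p\ge2$;
- every locally Lipschitz $f$ when $s>\frac12-\frac1p$, which is no restriction if $p\le2$;
- every continuous $f$ when $s>1-\frac1p$.

It does not cover arbitrary Lipschitz $f$ when $s\le\frac12-\frac1p$. In Lipschitz sets the bound $u\le Cd^s$ is a hypothesis.

The proof has two by-products, which need no overdetermined condition.

**Theorem 3.** *Let $u$ be a regular solution of (1.1), and assume one of (F1), (F2), (F3).*

*(a) If $\Omega$ is a ball, then $u$ is radial and radially nonincreasing.*

*(b) With the constant $\kappa=\kappa(N,s,p)>0$ defined in (2.3),*
$$\frac{N-sp}{p}\int_\Omega uf(u)-N\int_\Omega F(u)=\kappa\int_{\partial\Omega}\psi^p\,z\cdot n\,d\sigma .$$

Part (a) allows non-Lipschitz $f$. For moving plane results on this question see [8, 26, 27].

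The Pohozaev identity (b) is due to Ros-Oton and Serra [28] for $p=2$. Ortega [24] proved it for $C^2$ sets, locally Lipschitz $f$ and $s>\frac12-\frac1p$, allowing sign-changing solutions. Part (b) applies in Lipschitz sets, and for the torsion function and the first eigenfunction it removes the restriction on $s$.

### Method

We compute the first variation of the energy along Brock's continuous Steiner symmetrization $u^t$ [3, 4]. Formally this gives a boundary term, which is determined by the asymptotics $d^{1-s}\nabla u\to s\psi n$.

For $p=2$, Fall and Jarohs [16] proved these asymptotics by freezing the quotient $u/d^s$ at a point, subtracting the frozen multiple of $d^s$, and rescaling to unit distance from the boundary. We use the same device with finite increments in place of gradients. In the boundary layer of width $t$, both $u$ and $u^t$ rescale to translates of one frozen profile (Lemmas 2.1 and 4.2).

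Convexity then gives a lower bound for the first variation (Proposition 3.2). The deformation need not come from a vector field, so no convexity of $\Omega$ is needed. When $\psi$ is constant, the contributions of the two ends of each chord of $\Omega$ cancel. On the other hand, the energy decreases at a linear rate unless $u$ is symmetric.

This last principle is due to Carrillo, Hittmeir, Volzone and Yao [7] and to Delgadino and Vaughan [11]. We give a short quantitative proof. The convexity remainder and the constant $\mathcal D(1)$ below appear, for smooth flows, in [24].

## 2. The boundary profile

We quote three results.

**(A)** ([2, Theorem 1.4], [18, Theorem 1.2].) If $v\in W^{s,p}(\mathbb R^N)\cap L^\infty$ solves $(-\Delta)^s_pv=g$ in $B_2$, then
$$[v]_{C^s(B_{1/2})}^{p-1}\le C\Big(\|v\|_{L^\infty(B_2)}^{p-1}+\|g\|_{L^\infty(B_2)}+\int_{|y|>1}|v|^{p-1}K\,dy\Big).$$

**(B)** ([20, Section 3].) The function $U(a)=a_+^s$ lies in $W^{s,p}_{loc}(\mathbb R)$ and solves $(-\Delta)^s_pU=0$ weakly in $(0,\infty)$.

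**(C)** If $\Omega$ is $C^{1,1}$ and $u$ solves (1.1), then $u/d^s$ extends continuously to $\overline\Omega$ [21, 22]. If also $f\ge0$, the extension is positive on $\partial\Omega$ (Hopf's lemma [10]).

From now on $u$ is a regular solution, and $R$ is fixed with $\overline\Omega\subset B_R$. Constants $C$ may depend on $u$, $f$ and $\Omega$. Since $\Omega$ is Lipschitz, for bounded $r$ we have
$$|\{d<r\}|\le Cr,\qquad \int_{\{d<r\}}d^{-s}\le Cr^{1-s}.$$

**Lemma 2.1.** *We have $u\in C^s(\mathbb R^N)$. For $\sigma$-a.e. $z$, the boundary has a tangent plane at $z$ and*
$$u(x)=\psi(z)\,U\big(n(z)\cdot(x-z)\big)+o(|x-z|^s)\qquad\text{as }x\to z. \tag{2.1}$$

*Proof.* Let $x\in\Omega$, $r=d(x)/2$ and $v(y)=r^{-s}u(x+ry)$. Then $0\le v\le C(1+|y|)^s$, and $|(-\Delta)^s_pv|\le Cr^s$ in $B_2$. By (A),
$$|u(x)-u(y)|\le C|x-y|^s\qquad\text{for }|x-y|<d(x)/4.$$
If $|x-y|\ge d(x)/4$, the same bound follows from $u\le Cd^s$. Thus $u\in C^s(\mathbb R^N)$.

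By the theorems of Egorov and Lusin, $\partial\Omega$ is covered up to a null set by countably many compact sets $\Sigma$ on which $n$ and $\psi$ are continuous and the limit defining $\psi$ is uniform. Let $z\in\Sigma$ be a density point of $\Sigma$ at which $\partial\Omega$ has a tangent plane. Fix $y$ and put $a=n(z)\cdot y$.

If $a<0$, then $u(z+ty)=0$ for small $t>0$. If $a>0$, density gives points $z_t\in\Sigma$ with $z_t=z+t(y-an(z))+o(t)$. Hence $z+ty=z_t+ta\,n(z_t)+o(t)$, and
$$u(z+ty)=u\big(z_t+ta\,n(z_t)\big)+o(t^s)=\psi(z)(ta)^s+o(t^s).$$
The functions $t^{-s}u(z+t\,\cdot)$ are equicontinuous, so they converge locally uniformly. This is (2.1). ∎

For $x\notin\overline\Omega$ put
$$\mathcal N(x)=2\int u(y)^{p-1}K(x-y)\,dy.$$
Here $u(y)\le C|x-y|^s$, so $\mathcal N\le Cd^{-s}$.

**Lemma 2.2.** *For every bounded, compactly supported $\varphi\in W^{s,p}(\mathbb R^N)$,*
$$\langle(-\Delta)^s_pu,\varphi\rangle=\int_\Omega f(u)\varphi-\int_{\Omega^c}\mathcal N\varphi. \tag{2.2}$$

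*Proof.* By mollification we may assume $\varphi\in C_c^\infty$. The identity is immediate if $\varphi$ vanishes near $\partial\Omega$.

Take smooth cutoffs $\eta_\varepsilon$ equal to $1$ on $\{d<\varepsilon\}$ and to $0$ on $\{d>2\varepsilon\}$, with $|\nabla\eta_\varepsilon|\le C/\varepsilon$. The function $\varphi_\varepsilon=\eta_\varepsilon\varphi$ satisfies $\|\varphi_\varepsilon(\cdot+\zeta)-\varphi_\varepsilon\|_1\le C\min(\varepsilon,|\zeta|)$. Since $u\in C^s$,
$$|\langle(-\Delta)^s_pu,\varphi_\varepsilon\rangle|\le C\int\min(\varepsilon,|\zeta|)\,|\zeta|^{-N-s}d\zeta\le C\varepsilon^{1-s}.$$
Apply the identity to $\varphi-\varphi_\varepsilon$ and let $\varepsilon\to0$. ∎

By (B), the same proof gives (2.2) for $U$ on the half-line. There $f=0$, the measure is $d\mu_1=|a-b|^{-1-sp}da\,db$, and the exterior density is
$$\mathcal N_1(a)=2\int_0^\infty \frac{b^{s(p-1)}}{(b-a)^{1+sp}}\,db=C|a|^{-s}\qquad(a<0).$$

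Let $\mathcal B(a,b)=\Phi(a)-\Phi(b)-\Phi'(b)(a-b)\ge0$. For $h\in\mathbb R$ put $U_h=U(\cdot-h)$ and
$$\mathcal D(h)=\iint_{\mathbb R^2}\mathcal B(DU_h,DU)\,d\mu_1,\qquad \mathcal X(h)=\int_{-\infty}^0\mathcal N_1U_h .$$

**Lemma 2.3.** *$\mathcal D$ is finite, $\mathcal D(1)>0$, and $\mathcal D(h)-\mathcal X(h)=h\,\mathcal D(1)$ for all $h\in\mathbb R$.*

*Proof.* Positivity is clear. By scaling, $\mathcal D$ and $\mathcal X$ are positively homogeneous of degree one. Also $\mathcal X(1)=0$ and $\mathcal X(-1)<\infty$. So it suffices to prove
$$\mathcal D(1)+\mathcal D(-1)=\mathcal X(-1).$$

For $0<\varepsilon\le1$ put $w_\varepsilon=U_{-\varepsilon}-U$ and $Q_\varepsilon=\Phi'(DU_{-\varepsilon})-\Phi'(DU)$. Translating the variables in $\mathcal D(1)$ gives
$$\mathcal D(1)+\mathcal D(-1)=\iint Q_1\,Dw_1\,d\mu_1,$$
and the integrand is nonnegative.

Let $\eta\in C_c^\infty(\mathbb R)$ be even, nonincreasing on $[0,\infty)$, and equal to $1$ on $[-1,1]$. Test (2.2) for $U_{-\varepsilon}$ and for $U$ with $\eta w_\varepsilon$, which vanishes on $(-\infty,-\varepsilon]$. Subtracting gives
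$$\varepsilon\mathcal X(-1)=\iint\eta(a)\,Q_\varepsilon\, Dw_\varepsilon\,d\mu_1+\iint w_\varepsilon(b)\,Q_\varepsilon\, D\eta\,d\mu_1 .$$
The first integral divided by $\varepsilon$ equals $\iint\eta(\varepsilon a)Q_1Dw_1\,d\mu_1$. This increases to $\mathcal D(1)+\mathcal D(-1)$ as $\varepsilon\downarrow0$.

For the second integral fix $0<\beta\le\min(1,p-1)$ with $s(1+\beta)<1$. We have
$$|\Phi'(x)-\Phi'(y)|\le C|x-y|^\beta(|x|+|y|)^{p-1-\beta},\qquad 0\le w_\varepsilon\le\varepsilon^s.$$
Hence $|Q_\varepsilon|\le C\varepsilon^{s\beta}|a-b|^{s(p-1-\beta)}$. Integrating first in $a$, and using $w_\varepsilon(b)=\int_0^\varepsilon U'(b+r)\,dr$, we bound the absolute value of the second integral by
$$C\varepsilon^{s\beta}\int w_\varepsilon(b)(1+|b|)^{-1-s}db\le C\varepsilon^{1+s\beta}.$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. ∎

We set
$$\omega=\int_{\mathbb R^{N-1}}(1+|y'|^2)^{-(N+sp)/2}dy',\qquad \kappa=\omega\,\mathcal D(1). \tag{2.3}$$

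## 3. A first variation inequality

Let $J(v)=E(v)-\int F(v)$. Let $v\ge0$ and $\varphi$ be bounded, compactly supported functions in $W^{s,p}(\mathbb R^N)$. Lemma 2.2 gives
$$J(v)-J(u)=\iint P\,d\mu-\int_{\Omega^c}\big(\mathcal N+f(0)\big)\varphi-\int_{\mathbb R^N}\mathcal R, \tag{3.1}$$
where
$$P=\Phi(Dv)-\Phi(Du)-\Phi'(Du)D\varphi,\qquad \mathcal R=F(v)-F(u)-f(u)\varphi .$$

In (F1) we may assume $\alpha\le p-1$. Indeed, a larger $\alpha$ can be replaced by $p-1$, because $p(s+1/p)>1$. Put $q=1+\alpha\le p$. If $\varphi=v-u$ and $0\le v\le T$, then $P=\mathcal B(Dv,Du)$, and (F1) gives $\mathcal R\le L|v-u|^q$.

Write $\delta_\zeta u=u(\cdot+\zeta)-u$.

**Lemma 3.1.** *Under (F1) there is $\theta\in(0,1]$, with $\theta=1$ or $q\theta>1$, such that*
$$\|\delta_\zeta u\|_p\le C|\zeta|^\theta\qquad\text{for all }\zeta\in\mathbb R^N. \tag{3.2}$$

*Proof.* We use the classical method of translations. Estimate (3.2) holds with $\theta=s$. Suppose that it holds for some $\theta\in[s,1)$ with $q\theta\le1$. We improve $\theta$ by a fixed amount.

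Let $|\zeta|\le1$, $v=u(\cdot+\zeta)$ and $w=v-u$, and take $\varphi=w$ in (3.1). The left side vanishes. The exterior term is at most $C|\zeta|^s\int_{\{d\le|\zeta|\}}d^{-s}\le C|\zeta|$. Hence
$$\iint\mathcal B(Dv,Du)\,d\mu\le C|\zeta|+C\|w\|_p^q\le C|\zeta|^{q\theta}.$$

Let $Z=\{|x-y|<2|\zeta|\}$ and $S=\iint_Z|Dw|^p\,d\mu$. Recall that $\mathcal B(a,b)\ge c(|a|+|b|)^{p-2}|a-b|^2$. For $p\ge2$ this gives $S\le C|\zeta|^{q\theta}$. For $p<2$, Hölder's inequality gives
$$S\le C|\zeta|^{q\theta p/2}\Big(\iint_Z|Du|^p\,d\mu\Big)^{1-p/2}\le C|\zeta|^{q\theta p/2+(\theta-s)p(1-p/2)}.$$
In the last step we used (3.2) if $\theta>s$, and $u\in W^{s,p}$ if $\theta=s$.

Compare $w(x+\zeta)$ and $w(x)$ with $w(y)$ and average over $y\in B_{|\zeta|}(x)$. This gives $\|\delta_\zeta w\|_p^p\le C|\zeta|^{sp}S$. In both cases, therefore,
$$\|\delta_\zeta^2u\|_p\le C|\zeta|^{\theta'},\qquad \theta'=\theta+\frac{sp-(p-q)\theta}{\max(p,2)}\ge\theta+\frac{sp+1-p/q}{\max(p,2)}.$$
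The last fraction is positive by (F1) and does not depend on $\theta$. Halving the gain if necessary, we may assume $\theta'\ne1$.

Iterating the identity $2\delta_\zeta u=\delta_{2\zeta}u-\delta_\zeta^2u$ gives
$$\|\delta_\zeta u\|_p\le C|\zeta|+C\sum_{j\ge0,\ 2^j|\zeta|\le1}2^{-j}(2^j|\zeta|)^{\theta'}\le C|\zeta|^{\min(1,\theta')}.$$
Finitely many such steps prove the lemma. ∎

**Definition.** A family of Borel functions $v_t\in W^{s,p}(\mathbb R^N)$, defined for small $t>0$, is *admissible with normal velocity* $h\in L^\infty(\partial\Omega)$ if the following hold.

- **(V1)** $\min_{|y-x|\le Ct}u(y)\le v_t(x)\le\max_{|y-x|\le Ct}u(y)$ for all $x$.
- **(V2)** $\big||\{v_t>\tau\}|-|\{u>\tau\}|\big|\le Ct$ for all $\tau>0$.
- **(V3)** If (3.2) holds for some $\theta\in(0,1]$, then $\|v_t-u\|_p=O(t^\theta)$.
- **(V4)** For $\sigma$-a.e. $z$ and every $y\in\mathbb R^N$, $\;t^{-s}v_t(z+ty)\to\psi(z)\,U\big(n(z)\cdot y-h(z)\big)$ as $t\downarrow0$.

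By (V1) we have $0\le v_t\le T$ and $|v_t-u|\le Ct^s$. Moreover $v_t$ vanishes outside the $Ct$-neighbourhood of $\Omega$.

**Proposition 3.2.** *Assume one of (F1), (F2), (F3). Every admissible family satisfies*
$$\liminf_{t\downarrow0}\frac{J(v_t)-J(u)}{t}\ge\kappa\int_{\partial\Omega}\psi^p\,h\,d\sigma .$$

*Proof.* We apply (3.1) with $v=v_t$. Under (F1) or (F2) take $\varphi=v-u$. Under (F3) take
$$\varphi=\frac{(v+\delta)^p-(u+\delta)^p}{p(u+\delta)^{p-1}},\qquad \delta=t^s\log(1/t).$$
This is a Lipschitz function of $(u,v)\in[0,T]^2$ that vanishes at $(0,0)$, so it is allowed in (3.1). In all cases
$$P\ge0,\qquad \varphi=(1+o(1))(v-u)\ \text{ uniformly as }t\to0. \tag{3.3}$$

Under (F3), the second assertion follows from $|v-u|/\delta\to0$. The first is the tangent plane inequality for $(a,b)\mapsto\Phi(a^{1/p}-b^{1/p})$ at the point $\big((u(x)+\delta)^p,(u(y)+\delta)^p\big)$. This function is convex by the triangle inequality in $\ell^p$, which is the "hidden convexity" of [1].

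Put $k=(2R)^{-N-sp}$ and write
$$K(x-y)=k\,1_{B_R\times B_R}(x,y)+\widetilde K(x,y),\qquad\widetilde K\ge0 .$$

**Step 1: the nonlinearity.** We claim that
$$k\iint_{B_R\times B_R}P\,dx\,dy-\int\mathcal R\ge-o(t). \tag{3.4}$$

Under (F2) we have $\mathcal R\le0$. Under (F1) with $\alpha>0$, Lemma 3.1 and (V3) give $\int\mathcal R\le Ct^{q\theta}=o(t)$. Under (F1) with $\alpha=0$, they give $\|v-u\|_1=O(t)$, while $|\mathcal R|\le o(1)|v-u|$ by uniform continuity of $f$. Since $P\geq 0$, (3.4) follows in these cases.

Now assume (F3). We use the identity
$$\Phi(a-b)=\Phi(a)+\Phi(b)-\int_0^a\!\!\int_0^b\Phi''(\tau-\tau')\,d\tau'd\tau\qquad(a,b\ge0), \tag{3.5}$$
in which $\Phi''\ge0$ is locally integrable. With $\chi_\tau=1_{\{v>\tau\}}-1_{\{u>\tau\}}$, it yields
$$\Phi(Dv)-\Phi(v(x)-u(y))-\Phi(u(x)-v(y))+\Phi(Du)=-\int_0^T\!\!\int_0^T\Phi''(\tau-\tau')\chi_\tau(x)\chi_{\tau'}(y)\,d\tau'd\tau .$$
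By (V2), the integral of the right side over $B_R\times B_R$ is $O(t^2)$.

Put $G(\tau)=2k\int_{B_R}\Phi(\tau-u(y))\,dy$ and $g=G'$. The left side of (3.4) then equals $\int_{B_R}I\,dx+O(t^2)$, where
$$I=(G-F)(v)-(G-F)(u)-(g-f)(u)\,\varphi=\int_u^v\big(\Lambda(\tau)-\Lambda(u)\big)(\tau+\delta)^{p-1}d\tau$$
and $\Lambda(\tau)=(g-f)(\tau)\,(\tau+\delta)^{1-p}$. Thus $I\ge0$ wherever $\Lambda$ is nondecreasing between $u$ and $v$. Also $|I|\le Ct^s$ everywhere.

The function $g$ is absolutely continuous, and for a.e. $\tau\in(0,T)$
$$(\tau+\delta)g'-(p-1)g=2k\int_{B_R}\Phi''(\tau-u)\,(u+\delta)\,dy\ge c_0>0,$$
with $c_0$ independent of $\tau$ and $\delta$. For $p\le2$ this follows from $|\tau-u|\le T$. For $p>2$ it holds because $\int|\tau-u|^{p-2}u$ is positive and continuous on $[0,T]$.

By (F3), $\tau f'\le(p-1)f$ in the sense of distributions. Hence
$$(\tau+\delta)^p\Lambda'\ge c_0-\delta f'.$$
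If $f$ is Lipschitz, then $\Lambda$ is nondecreasing on $[0,T]$ for small $t$, and $I\ge0$.

Otherwise $u\ge cd^s$ in $\Omega$. Since $f'\le C/\tau$, the function $\Lambda$ is nondecreasing on $[C\delta,T]$. So $I<0$ is possible only where $u\neq v$ and $\min(u,v)<C\delta$, and there $d\le C\delta^{1/s}$. Therefore $\int I\ge-Ct^s\delta^{1/s}=-o(t)$. This proves (3.4).

**Step 2: the boundary layer.** Cover $\partial\Omega$ by finitely many cylinders, with axes $e_i$, in each of which $\Omega$ is the region above a Lipschitz graph $\Gamma_i$. Take continuous functions $\rho_i\ge0$, compactly supported in these cylinders, with $\sum\rho_i\le1$ and with equality near $\partial\Omega$.

Put $\ell_i(z)=e_i/(n(z)\cdot e_i)$, so that $n\cdot\ell_i=1$ and $|\ell_i|\le C$. For every Borel function $H\ge0$,
$$\frac1t\int\rho_iH\,dx=\int_{\Gamma_i}\int_{\mathbb R}(\rho_iH)(z+ta\ell_i)\,da\,d\sigma(z). \tag{3.6}$$
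A point $z+ta\ell_i\in\operatorname{supp}\rho_i$ lies in $\Omega$ exactly when $a>0$. Its distance to $\partial\Omega$ is comparable to $t|a|$.

By (2.1), (V4) and (3.3), for a.e. $z$ and all $x\neq y$,
$$t^{-sp}P(z+tx,z+ty)\to\psi(z)^p\,\mathcal B(DU_{h(z)},DU)(n\cdot x,n\cdot y),$$
$$t^{N+sp}\widetilde K(z+tx,z+ty)\to K(x-y).$$
Apply (3.6) to $H(x)=\int P(x,y)\widetilde K(x,y)\,dy$, and replace $y$ by $z+ty$. Use Fatou's lemma, integrate out the components of $y$ orthogonal to $n(z)$, and sum over $i$. The result is
$$\liminf_{t\downarrow0}\frac1t\iint P\widetilde K\,dx\,dy\ge\omega\int_{\partial\Omega}\psi^p\,\mathcal D(h)\,d\sigma. \tag{3.7}$$

**Step 3: the exterior term.** Let $a<0$ and $x=z+ta\ell_i\in\operatorname{supp}\rho_i$. Then
$$t^s\mathcal N(x)=2\int\big(t^{-s}u(z+ty)\big)^{p-1}K(a\ell_i-y)\,dy\to\omega\,\psi(z)^{p-1}\mathcal N_1(a).$$
Here dominated convergence applies: the integrand is at most $C|a\ell_i-y|^{-N-s}$, and it vanishes for $|a\ell_i-y|<c|a|$.

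Also $t^{-s}\varphi(x)\to\psi(z)U_{h(z)}(a)$, and $0\le\mathcal N\varphi(x)\le C|a|^{-s}1_{\{|a|\le C\}}$. Finally, $\int_{\Omega^c}\varphi=O(t^{1+s})$. By (3.6) and dominated convergence,
$$\lim_{t\downarrow0}\frac1t\int_{\Omega^c}\big(\mathcal N+f(0)\big)\varphi=\omega\int_{\partial\Omega}\psi^p\,\mathcal X(h)\,d\sigma. \tag{3.8}$$

Insert (3.4), (3.7) and (3.8) into (3.1), and apply Lemma 2.3. ∎

## 4. Continuous Steiner symmetrization

We recall Brock's construction [3, 4], together with the properties that we need.

Call $M\Subset(-R,R)$ *elementary* if it is a finite union of open intervals with disjoint closures. Define $S_tM$ as follows. Each interval keeps its length, and its midpoint moves according to $\dot m=-m$. When intervals touch they are merged, and the motion continues by the same rule.

This flow preserves measure, stays in $(-R,R)$, and moves points with speed less than $R$. It also preserves inclusions. Indeed, $(m-r,m+r)\subset(m'-r',m'+r')$ means $|m-m'|\le r'-r$. The quantity $|m-m'|$ does not increase between collisions, and merging respects inclusions.

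For an open set $M\subset(-R,R)$ put
$$M^t=\bigcup\{S_tM_0:\ M_0\Subset M\text{ elementary}\}.$$
If elementary sets $M_j\Subset M$ increase to $M$, then $S_tM_j$ increases to $M^t$. So $M\mapsto M^t$ preserves measure and inclusions, and commutes with increasing unions. If $M$ is elementary, then $M^t=S_tM$ before the first collision. By the speed bound, $\xi\in M^t$ if $[\xi-Rt,\xi+Rt]\subset M$, and $\xi\notin M^t$ if this interval misses $M$.

Fix a unit vector $e$, and coordinates $x=(x',x_N)$ with $x_N=x\cdot e$. For $0\le v\in C_c(B_R)$ define $v^t\ge0$ by
$$\{v^t(x',\cdot)>\tau\}=\{v(x',\cdot)>\tau\}^t\qquad(\tau>0).$$
The function $v^t$ is lower semicontinuous, because the condition $M_0\Subset\{v(x',\cdot)>\tau\}$ is open in $x'$. It is equimeasurable with $v$, and
$$\min_{|r|\le Rt}v(x+re)\le v^t(x)\le\max_{|r|\le Rt}v(x+re). \tag{4.1}$$
Since $|M_1^t\cap M_2^t|\ge|(M_1\cap M_2)^t|=|M_1\cap M_2|$, identity (3.5) gives
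$$\|v^t-w^t\|_p\le\|v-w\|_p. \tag{4.2}$$

### The energy decreases at a linear rate

For open sets $M_1,M_2\subset(-R,R)$ define
$$\Delta(M_1,M_2)=\int_{M_1}\!\int_{M_2}(a-b)^2\,db\,da-\frac{|M_1||M_2|}{12}\big(|M_1|^2+|M_2|^2\big).$$
For nonempty $M$ let $\beta(M)$ be its barycentre, and put
$$\operatorname{ex}(M)=\frac1{|M|}\int_M(a-\beta(M))^2da-\frac{|M|^2}{12}.$$
Then $\operatorname{ex}(M)\ge0$, with equality exactly when $M$ is an interval up to a null set. For nonempty sets,
$$\Delta(M_1,M_2)=|M_1||M_2|\Big(\operatorname{ex}(M_1)+\operatorname{ex}(M_2)+\big(\beta(M_1)-\beta(M_2)\big)^2\Big). \tag{4.3}$$

With $M_\tau(x')=\{u(x',\cdot)>\tau\}$, define the asymmetry
$$\mathcal A_e(u)=\int_0^T\!\!\int_0^T\Phi''(\tau-\tau')\iint\Delta\big(M_\tau(x'),M_{\tau'}(y')\big)\,dx'dy'\,d\tau'd\tau .$$

**Lemma 4.1.** *Let $c_R=\frac12(N+sp)(3R)^{-N-sp-2}$. For all $t>0$,*
$$E(u^t)\le E(u)-c_R(1-e^{-2t})\,\mathcal A_e(u).$$
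*If $\mathcal A_e(u)=0$, there is $\lambda\in\mathbb R$ such that, for every $x'$, $u(x',x_N)$ is a nonincreasing function of $|x_N-\lambda|$.*

*Proof.* Consider first an elementary set $M$ moving under the flow, with components $I$ and midpoints $m_I$. Its barycentre satisfies $\dot\beta=-\beta$, and
$$\operatorname{ex}(M)=\sum_I\frac{|I|}{|M|}\Big((m_I-\beta)^2+\frac{|I|^2-|M|^2}{12}\Big).$$
Between collisions, therefore,
$$\frac d{dt}\operatorname{ex}=-2\sum_I\frac{|I|}{|M|}(m_I-\beta)^2\le-2\operatorname{ex}.$$
Both $\beta$ and $\operatorname{ex}$ are continuous at collisions. By (4.3) and approximation, all open sets satisfy
$$\Delta(M_1^t,M_2^t)\le e^{-2t}\Delta(M_1,M_2). \tag{4.4}$$

Next let $W$ be even, bounded, and nonincreasing on $[0,2R]$. For two intervals of fixed lengths in $(-R,R)$, the integral $\int_I\int_{I'}W(a-b)$ is a nonincreasing function of the distance between their midpoints. This is because convolutions of symmetric nonincreasing functions are symmetric nonincreasing. Summing over components and approximating, we get
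$$\int_{M_1^t}\!\int_{M_2^t}W(a-b)\ge\int_{M_1}\!\int_{M_2}W(a-b). \tag{4.5}$$

For $0<\varepsilon\le R$ let $K_\varepsilon(x)=(|x|^2+\varepsilon^2)^{-(N+sp)/2}$. If $|x'|,|y'|<R$, the function
$$W(\xi)=K_\varepsilon(x'-y',\xi)+c_R\xi^2$$
is nonincreasing on $[0,2R]$. So (4.4) and (4.5) give
$$\Big(\int_{M_1^t}\!\int_{M_2^t}-\int_{M_1}\!\int_{M_2}\Big)K_\varepsilon(x'-y',a-b)\ge c_R(1-e^{-2t})\,\Delta(M_1,M_2). \tag{4.6}$$

By (3.5), the energy with kernel $K_\varepsilon$ is
$$E_\varepsilon(v)=2\|K_\varepsilon\|_1\int\Phi(v)-\int_0^\infty\!\!\int_0^\infty\Phi''(\tau-\tau')\int_{\{v>\tau\}}\int_{\{v>\tau'\}}K_\varepsilon(x-y)\,dy\,dx\,d\tau'd\tau .$$
The first term is the same for $u$ and $u^t$. Integrating (4.6) gives the asserted inequality for $E_\varepsilon$. Monotone convergence as $\varepsilon\downarrow0$ gives it for $E$.

Suppose $\mathcal A_e(u)=0$. By (4.3) and Fubini's theorem, there is $\lambda$ such that almost every nonempty $M_\tau(x')$ is, up to a null set, an interval centred at $\lambda$. The last assertion follows from the layer-cake formula and the continuity of $u$. ∎

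### The normal velocity

Call $e$ *generic* if $\sigma(\{n\cdot e=0\})=0$. By Fubini's theorem, almost every direction is generic.

Let $e$ be generic and write $n_N=n\cdot e$. Call a line parallel to $e$ *good* if it meets $\partial\Omega$ in finitely many points, at each of which the conclusion of Lemma 2.1 holds and $n_N\ne0$. The area formula reads
$$\int_{\partial\Omega}H\,|n_N|\,d\sigma=\int_{\mathbb R^{N-1}}\ \sum_{z\in\partial\Omega,\ z'=x'}H(z)\,dx'. \tag{4.7}$$
It shows that almost every line is good, and that $\sigma$-almost every boundary point lies on a good line.

A good line crosses $\partial\Omega$ transversally. Hence it meets $\Omega$ in finitely many chords $(a_j,b_j)$ with disjoint closures, and it meets $\partial\Omega$ exactly at their endpoints. We have $n_N>0$ at $a_j$ and $n_N<0$ at $b_j$. At both endpoints define $m=(a_j+b_j)/2$. Then $|m|\le R$, and (4.7) gives
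$$\int_{\partial\Omega}m\,n_N\,d\sigma=0. \tag{4.8}$$

**Lemma 4.2.** *For generic $e$, the family $u^t$ is admissible with normal velocity $h=-m\,n_N$.*

*Proof.* Lemma 4.1 gives $u^t\in W^{s,p}(\mathbb R^N)$. Property (V1) follows from (4.1), and (V2) from equimeasurability.

For (V3), let $v$ be a mollification of $u$ at scale $t$. By (3.2), $\|v-u\|_p\le Ct^\theta$ and $\|\nabla v\|_p\le Ct^{\theta-1}$. By (4.1),
$$|v^t-v|(x)\le\int_{-Rt}^{Rt}|\nabla v(x+re)|\,dr.$$
Hence (4.2) gives $\|u^t-u\|_p\le2\|u-v\|_p+\|v^t-v\|_p\le Ct^\theta$.

It remains to prove (V4) at an endpoint $z$ of a chord on a good line. By reflection we may assume $z=(x',a_j)$. Write $n,\psi,m$ for the values at $z$. If $\psi=0$, then (V4) follows from (2.1) and (4.1). So let $\psi>0$.

Fix $y'\in\mathbb R^{N-1}$ and $\lambda>0$. Define $\xi_0$ by $n\cdot(y',\xi_0)=\lambda$, and put
$$M=M(t)=\{u(x'+ty',\cdot)>\psi\,(t\lambda)^s\}.$$
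We claim that, for each small $\varepsilon>0$ and all sufficiently small $t$,
$$\big(a_j+t(\xi_0+\varepsilon),\,b_j-\varepsilon\big)\subset M\subset\big(a_j+t(\xi_0-\varepsilon),\,b_j+\varepsilon\big)\cup\bigcup_{i\ne j}(a_i-\varepsilon,b_i+\varepsilon). \tag{4.9}$$

First consider points $x=z+t(y',\xi)$ with $t|\xi|\le r$. By (2.1),
$$t^{-s}u(x)=\psi\,U\big(\lambda+n_N(\xi-\xi_0)\big)+o(1)\,(1+|\xi|)^s,$$
where $o(1)\to0$ uniformly as $r,t\to0$. There are three ranges of $\xi$ to check.

- For $\xi\ge\xi_0+\varepsilon$, the main term exceeds $\psi\lambda^s$ by at least $c_\varepsilon(1+|\xi|)^s$.
- For $\xi\le-C_1$, with $C_1$ large, we have $x\notin\Omega$, because $\partial\Omega$ has a tangent plane at $z$.
- For $-C_1\le\xi\le\xi_0-\varepsilon$, the main term is below $\psi\lambda^s$ by a fixed amount.

So for a small fixed $r$ and all small $t$, the inclusions (4.9) hold within $[a_j-r,a_j+r]$. Outside this interval they follow by compactness. Indeed, $u$ is continuous and positive on $\{x'\}\times[a_j+r,b_j-\varepsilon]$, and $\overline\Omega$ meets the line exactly in $\bigcup_i[a_i,b_i]$. This proves (4.9).

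The two outer sets in (4.9) are elementary and have no collision up to time $t$, for small $t$. In each of them the $j$-th interval moves by $-t(m+O(\varepsilon))$. We now use monotonicity of the symmetrization and the fact that $\varepsilon$ is arbitrary. For fixed $\xi$ and all small $t$ we obtain
$$a_j+t\xi\in M^t\ \text{ if }\xi>\xi_0-m,\qquad a_j+t\xi\notin M^t\ \text{ if }\xi<\xi_0-m .$$

Let $y=(y',\xi)$. We have shown that, for small $t$, $t^{-s}u^t(z+ty)>\psi\lambda^s$ if $n\cdot y+mn_N>\lambda$, and $t^{-s}u^t(z+ty)\le\psi\lambda^s$ if $n\cdot y+mn_N<\lambda$. Since $\lambda>0$ is arbitrary,
$$t^{-s}u^t(z+ty)\to\psi\,U(n\cdot y+mn_N).$$
This is (V4). ∎

## 5. Proofs of the theorems

Let $e$ be generic. By equimeasurability, $J(u^t)-J(u)=E(u^t)-E(u)$. Proposition 3.2 and Lemmas 4.1 and 4.2 give
$$2c_R\,\mathcal A_e(u)\le\kappa\int_{\partial\Omega}\psi^p\,m\,n_N\,d\sigma. \tag{5.1}$$
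Together with (4.8), this yields for every $c\ge0$ the quantitative estimate
$$\mathcal A_e(u)\le\frac{\kappa R}{2c_R}\int_{\partial\Omega}|\psi^p-c^p|\,d\sigma. \tag{5.2}$$
Its constant depends only on $N$, $s$, $p$ and $R$.

**Proof of Theorem 2.** By (5.2), $\mathcal A_e(u)=0$ for almost every $e$. By Lemma 4.1, $u$ is symmetric about a hyperplane orthogonal to $e$, and nonincreasing away from it. This hyperplane contains the barycentre $x_0$ of $u$.

By continuity, $u$ is symmetric about every hyperplane through $x_0$, so it is radial about $x_0$. It is nonincreasing along one ray from $x_0$, hence along all of them. Therefore $\Omega=\{u>0\}$ is a ball. ∎

**Proof of Theorem 1.** By (C), $u$ is regular and $\inf_\Omega u/d^s>0$. Since $\gamma\le p-1$, condition (F3) holds, and Theorem 2 applies. ∎

**Proof of Theorem 3.** (a) Centre the ball at the origin. Then $m\equiv0$ for every $e$, so (5.1) gives $\mathcal A_e(u)=0$. Conclude as in the proof of Theorem 2.

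(b) Let $v_t(x)=u(e^{\pm t}x)$. Properties (V1) and (V2) are clear, and (V3) follows by mollification as in Lemma 4.2. Since $e^{\pm t}(z+ty)=z+t(y\pm z)+o(t)$, expansion (2.1) gives (V4) with $h=\mp z\cdot n$. Moreover,
$$J(v_t)=e^{\mp(N-sp)t}E(u)-e^{\mp Nt}\int F(u).$$
Proposition 3.2, applied with both signs, gives
$$(N-sp)E(u)-N\int F(u)=\kappa\int_{\partial\Omega}\psi^p\,z\cdot n\,d\sigma .$$
Finally, $pE(u)=\int_\Omega uf(u)$ by (2.2) with $\varphi=u$. ∎

For $p=2$, a version of identity (b) for general vector fields in $C^{1,1}$ sets is given in [14].
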